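# Stabilization from input–output data: exact informativity conditions and the shortest experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions under which one output-feedback controller stabilizes every linear system of a given order that explains finitely many noise-free input–output records. No assumption is made on excitation or on the observability indices. This answers the question left open by van Waarde, Eising, Trentelman and Camlibel, and contains their state-feedback theorem as a special case. We also solve the problem for minimal systems whose order and lag are only bounded. Finally, we determine the exact length of the shortest informative record of every minimal system. It is always shorter than the shortest record that identifies the system.

## 1. The problem and previous results

A *plant* of order $n$ and a *controller* are real systems
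$$
x^+=Ax+Bu,\quad y=Cx+Du,\qquad\qquad \xi^+=A_c\xi+B_cy,\quad u=C_c\xi+D_cy,
$$
with $x\in\mathbb R^n$, $u\in\mathbb R^m$ and $y\in\mathbb R^p$. Put $q=m+p$ and $w=(u,y)$. Superscripts $u,y$ denote the corresponding parts of a vector, matrix or subspace.

Let $O_k=\operatorname{col}(C,CA,\dots,CA^{k-1})$. The *lag* of an observable plant is the least $\ell$ with $\ker O_\ell=0$. A controller *stabilizes* a plant if $I-D_cD$ is invertible and the closed-loop matrix is Schur.

The *data* are finitely many *records*, that is, finite sequences of samples $w(t)$. A plant *explains* the data if it produces each record from some initial state. The data are *informative within a class of plants* if one controller, of any order, stabilizes all explaining plants in the class. As in [1, Section V], controllers are strictly proper ($D_c=0$) unless we say that feedthrough is allowed.

The best previous results known to me are the following.

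* **State data.** A common stabilizing static state feedback exists if and only if $X_+X_-^\dagger$ is Schur for some right inverse $X_-^\dagger$ of the state data matrix $X_-$ [1, Theorems 16 and 17]. The equivalent linear matrix inequality (LMI) first appeared in [5]. Prior knowledge of controllability or stabilizability is treated in [9], and short experiments with state measurements in [10, 11].
* **Input–output data.** Corollary 41 of [1] gives a sufficient condition, which forces the plant to be identifiable. The authors ask for necessary and sufficient conditions, and whether these are weaker than those for identification. Other designs [5–8] apply state-data methods to an auxiliary non-minimal system. The paper [4] characterizes *quadratic* stabilization, allowing noise, for autoregressive models whose $p$ equations all have the same known degree. This corresponds to $n=p\ell$.
* **Identification.** Camlibel and Rapisarda [2] characterize when one record identifies a minimal plant, given bounds on its order and lag. Even when $n$ and $\ell$ are known, this takes at least $\ell+n+m(\ell+1)$ samples [2, 3].

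To my knowledge, the input–output question of [1] has remained open in general. Theorems A–D below are the new results.

## 2. Results

### Data invariants

Let $H_k$ be the matrix whose columns are all windows $\operatorname{col}(w(t),\dots,w(t+k))$ in the records. Put $\mathcal H_k=\operatorname{im}H_k$, which is zero if there are no such windows. Let $H_k^-$ and $H_k^+$ be $H_k$ without its last and first block row, respectively. Define
$$
\mathcal T_k=\{\omega\in\mathbb R^q:(0,\dots,0,\omega)\in\mathcal H_k\},\qquad
F_k=\{v\in\mathbb R^p:(0,v)\in\mathcal T_k\},\qquad \delta_k=\dim F_k,
$$
with $F_{-1}=\mathbb R^p$. These spaces decrease with $k$ and are eventually zero. Define integers $0\le\nu_1\le\dots\le\nu_p$ by $\#\{i:\nu_i>k\}=\delta_k$, and put
$$
n_*=\sum_i\nu_i=\sum_{k\ge0}\delta_k,\qquad \ell_*=\nu_p .
$$
The numbers $\delta_k$ are those of [2], and $n_*$ is the least order of an explaining plant.

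For matrices $X,Y$ of equal size, define the subspace
$$
\mathcal V(X,Y)=\{Xg_0:\ \exists\, g_1,g_2,\dots\text{ with }Xg_{t+1}=Yg_t\text{ for all }t\ge 0\text{ and }Xg_t\to0\}.
$$
For $k\ge1$ put
$$
\mathcal V_k=\mathcal V(H_k^-,H_k^+),\qquad
\mathcal I_k=\{\omega\in\mathbb R^q:(0,\dots,0,\omega)\in\mathcal V_k\},
$$
and put $\mathcal I_0=\mathbb R^q$. Finally, let
$$
\mathcal W_k=\mathcal I_k\cap\big(\mathcal T_k+(0\times\mathbb R^p)\big).
$$

### Known order

**Theorem A.** *Suppose some plant of order $n$ explains the data. The following are equivalent.*

1. *The data are informative within the plants of order $n$.*
2. *$n=n_*$ and*
$$
0\times F_{k-1}\subseteq\mathcal I_k\qquad(k=1,\dots,\ell_*).\tag{S}
$$
3. *$n=n_*$, and for each $k=1,\dots,\ell_*$ there is a matrix $\Theta_k$ such that $H_k^-\Theta_k$ is symmetric and*
$$
\begin{bmatrix}H_k^-\Theta_k-J_kJ_k^\top&H_k^+\Theta_k\\ (H_k^+\Theta_k)^\top&H_k^-\Theta_k\end{bmatrix}\succeq0 .
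$$
*Here $J_k$ is any matrix whose image is $0\times F_{k-1}\subseteq\mathbb R^{kq-p}\times\mathbb R^p$.*

*If the data come from a minimal plant of order $n$, these statements are also equivalent to informativity within the minimal plants of order $n$.*

**Theorem B.** *Suppose some plant of order $n$ explains the data, and allow controller feedthrough. The data are informative within the plants of order $n$ if and only if $n=n_*$ and*
$$
0\times F_{k-1}\subseteq\mathcal W_k+\mathcal T_k,\qquad \dim\mathcal W_k^y\ge\delta_{k-1}\qquad(k=1,\dots,\ell_*).\tag{P}
$$

In both theorems, Proposition 5 gives an explicit controller. Every common stabilizer gives all explaining plants the same closed-loop characteristic polynomial (Proposition 6).

### Unknown order

Let $\mathcal M(L,N)$ be the class of minimal plants with lag at most $L$ and order at most $N$.

**Theorem C.** *Suppose the data come from a plant in $\mathcal M(L,N)$.*

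* *If $n_*=\min\{N,pL\}$, the data are informative within $\mathcal M(L,N)$ if and only if (S) holds.*
* *Otherwise, let $i$ be the largest index with $\nu_i<L$, and put $k=\min\{L,\ \nu_i+N-n_*\}$. The data are informative within $\mathcal M(L,N)$ if and only if (S) holds and*
$$
\operatorname{rank}H_k=(k+1)m+\delta_0+\dots+\delta_k.\tag{R}
$$

*If $L>\ell_*$ and $N>n_*$, the data are informative if and only if they identify the plant within $\mathcal M(L,N)$ up to similarity. This applies in particular when both bounds are strict for the true plant.*

### The shortest experiment

**Theorem D.** *Consider a minimal plant of order $n\ge1$ and lag $\ell$. Let $\kappa$ be the least order of a strictly proper stabilizing controller, and let $\gamma$ be the largest geometric multiplicity of an eigenvalue of $A$. The shortest single record of this plant that is informative within the plants of order $n$ has length*
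$$
T_{\min}=\ell+n+\max\{\kappa,\gamma-1\}\ \le\ \ell+n+\min\{n,m\ell\}.
$$
*Moreover, every informative record of length $T$ admits a common stabilizer of order at most $T-\ell-n$.*

Thus $T_{\min}\le3n$ for any number of inputs, and $T_{\min}$ is always strictly below the identification bound $\ell+n+m(\ell+1)$. The minimum is over all inputs and initial states, so the optimal experiment depends on the plant.

### Two examples

**Stabilization without identification.** Take $n=m=p=1$ and the record $(u,y)=(0,1),(-1,1),(0,0)$. Up to similarity, the explaining plants are
$$
(A,B,C,D)=(a,\ a^2,\ 1,\ a-1),\qquad a\in\mathbb R .
$$
The data say nothing about the pole $a$. Yet the controller $\xi^+=-\xi-y$, $u=\xi$ gives the nilpotent closed-loop matrix $\begin{bmatrix}a&a^2\\-1&-a\end{bmatrix}$ for every $a$.

**Several depths are needed.** Take $p=2$, $u=0$, and two records with outputs $(e_1,ae_1)$ and $(0,e_2,be_2,b^2e_2)$. Then $\nu=(1,2)$. Condition (S) says $|a|<1$ at $k=1$, and $|b|<1$ at $k=2$.

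## 3. Preliminaries

### 3.1 The space $\mathcal V(X,Y)$

**Lemma 1.** *Let $\mathcal V=\mathcal V(X,Y)$.*

(a) *There are a matrix $\Theta$ and a Schur matrix $\Lambda$ such that the columns of $X\Theta$ form a basis of $\mathcal V$ and $Y\Theta=X\Theta\Lambda$.*

(b) *We have $\operatorname{im}J\subseteq\mathcal V$ if and only if there is $\Theta'$ such that $P=X\Theta'$ is symmetric and*
$$
\begin{bmatrix}P-JJ^\top&Y\Theta'\\(Y\Theta')^\top&P\end{bmatrix}\succeq0 .
$$

*Proof.* (a) Let $V$ be a basis matrix of $\mathcal V$, and let $\mathcal G=\{g:Xg\in\mathcal V,\ Yg\in\mathcal V\}$. Every sequence in the definition of $\mathcal V$ lies in $\mathcal G$, so $X\mathcal G=\mathcal V$. Choose $\Theta_0$ with columns in $\mathcal G$ and $X\Theta_0=V$. Let $\Theta_1$ be a basis matrix of $\mathcal G\cap\ker X$. Write $Y\Theta_0=VA_0$ and $Y\Theta_1=VB_0$.

For $g_t=\Theta_0a_t+\Theta_1b_t$, the relation $Xg_{t+1}=Yg_t$ reads $a_{t+1}=A_0a_t+B_0b_t$. Every initial state of this system can be steered asymptotically to zero, so $(A_0,B_0)$ is stabilizable. Choose $K$ with $\Lambda=A_0+B_0K$ Schur, and put $\Theta=\Theta_0+\Theta_1K$.

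(b) If $J=VJ_0$, let $P_0\succeq0$ solve $P_0-\Lambda P_0\Lambda^\top=J_0J_0^\top$, and put $\Theta'=\Theta P_0V^\top$. The block matrix then equals
$$
\begin{bmatrix}V\Lambda\\V\end{bmatrix}P_0\begin{bmatrix}V\Lambda\\V\end{bmatrix}^\top\succeq0 .
$$

Conversely, put $M=Y\Theta'P^\dagger$, where $P^\dagger$ is the pseudoinverse. The LMI gives $Y\Theta'=MP$ and $P\succeq JJ^\top+MPM^\top$. Iterating yields $P\succeq\sum_{t\ge0}M^tJ(M^tJ)^\top$. Hence $M^tJ\to0$ and $\operatorname{im}M^tJ\subseteq\operatorname{im}P$. The matrices $G_t=\Theta'P^\dagger M^tJ$ satisfy $XG_t=M^tJ$ and $YG_t=M^{t+1}J$. Therefore $\operatorname{im}J\subseteq\mathcal V$. ∎

The space $\mathcal V$ can be computed by linear algebra. Iterate $\mathcal U\mapsto X(Y^{-1}\mathcal U)$ from the whole space until it is stationary. Form $(A_0,B_0)$ as above on the limit space, and take its stabilizable subspace.

### 3.2 Polynomial models

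We write transfer matrices in the delay variable $s=1/z$.

A *model of shape* $\mu=(\mu_1\le\dots\le\mu_p)$ is a $p\times q$ polynomial matrix $R(s)$ with rows $R_i=\sum_{j=0}^{\mu_i}R_{ij}s^j$ and with $R^y(0)$ invertible. Its trajectories, finite or infinite, are the solutions of
$$
\sum_{j=0}^{\mu_i}R_{ij}w(t-j)=0\qquad(t\ge\mu_i,\ \ i=1,\dots,p).
$$
The shape is part of the model, and $R_{i\mu_i}$ may vanish. We use four classical facts (see [12]), with their derivations indicated.

**(M1)** *A model has the same trajectories as an observable plant of order $|\mu|=\sum\mu_i$ and lag $\mu_p$. Its transfer matrix is $-(R^y)^{-1}R^u$.*

Take states $x_{i,j}$ for $1\le j\le\mu_i$, put $x_{i,\mu_i+1}=0$, and set
$$
R_{i0}w=x_{i,1},\qquad x_{i,j}^+=x_{i,j+1}-R_{ij}w.\tag{1}
$$
Eliminating the state gives the model equations, together with $\sum_{j\le t}R_{ij}w(t-j)=x_{i,t+1}(0)$ for $t<\mu_i$. We identify a model with this realization. Its matrices are rational in the coefficients of $R$, with denominator $\det R^y(0)$.

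**(M2)** *Every observable plant is similar to a model.*

The spaces $\{c:cCA^k\in\operatorname{rowsp}O_k\}$ increase with $k$, and their codimensions sum to $n$. An adapted basis $c_1,\dots,c_p$ gives indices $\mu_i$ with sum $n$, and expresses $c_iy(t)$ through $u(t)$ and the previous $\mu_i$ samples. The resulting model contains all trajectories of the plant. On an interval of length $T\ge n$ both trajectory spaces have dimension $mT+n$, so they coincide. Observable plants with equal trajectories are similar.

**(M3)** *A model is controllable if and only if $\tilde R(z)=\operatorname{diag}(z^{\mu_i})R(1/z)$ has full row rank for every $z\in\mathbb C$. In that case $R(s)$ has full row rank for every $s\in\mathbb C$.*

This is the Hautus test applied to (1).

Deleting the unobservable part of a controller only deletes closed-loop eigenvalues that do not depend on the plant. So we may assume controllers are observable. A controller then has an $m\times q$ model $S$, with the roles of $u$ and $y$ exchanged, and $S(0)=S^u(0)[\,I\ \ -D_c\,]$.

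**(M4)** *Put $W=\operatorname{col}(R,S)$. The loop is well posed if and only if $W(0)$ is invertible, and then*
$$
\det W(s)=\det W(0)\,\det(I-sA_{\rm cl}).
$$
*Hence $S$ stabilizes $R$ if and only if $\det W$ has no zero in $|s|\le1$.*

Indeed, the two realizations (1) together read $W(0)w=\Gamma x$, $x^+=Ex-Gw$. Here $E$ is nilpotent and $W(s)=W(0)+s\Gamma(I-sE)^{-1}G$. Since $A_{\rm cl}=E-GW(0)^{-1}\Gamma$, the formula follows from Sylvester's determinant identity.

### 3.3 The explaining models

Let $\mathcal N_k$ be the space of polynomial rows $r=\sum_{j=0}^kr_js^j$ with $[r_k\ \cdots\ r_0]H_k=0$. Put $\mathcal Z_k=\{r\in\mathcal N_k:r^y(0)=0\}$.

A model of shape $\mu$ explains the data exactly when $R_i\in\mathcal N_{\mu_i}$ for all $i$. The definitions give
$$
\mathcal N_k+s\mathcal N_k\subseteq\mathcal N_{k+1}.\tag{2}
$$
By duality,
$$
\{r(0):r\in\mathcal N_k\}=\mathcal T_k^\perp,\quad
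\{r^y(0):r\in\mathcal N_k\}=F_k^\perp,\quad
\{r(0):r\in\mathcal Z_k\}=\big(\mathcal T_k+(0\times\mathbb R^p)\big)^\perp.\tag{3}
$$

**Lemma 2.** *An explaining model of shape $\mu$ exists if and only if $\mu_i\ge\nu_i$ for all $i$. Hence $n_*$ is the least order of an explaining plant.*

*Fix an explaining model $R$ of shape $\nu$. Then*
$$
\mathcal N_k=\mathcal Z_k+\operatorname{span}\{R_i:\nu_i\le k\}.\tag{4}
$$
*Up to similarity, the explaining plants of order $n_*$ are exactly the following models of shape $\nu$:*
$$
R+\Delta,\qquad\Delta_i\in\mathcal Z_{\nu_i}\quad(i=1,\dots,p).\tag{5}
$$

*Proof.* By (3), an explaining model of shape $\mu$ exists exactly when there are independent rows $c_i\in F_{\mu_i}^\perp$. The spaces $F_k^\perp$ increase and have dimension $\#\{j:\nu_j\le k\}$. So such rows exist exactly when $\mu_i\ge\nu_i$ for all $i$.

The observable quotient of an explaining plant also explains the data. By (M2), every explaining plant therefore has order at least $n_*$, and those of order $n_*$ are similar to models of shape $\nu$.

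For any explaining model $R'$ of shape $\nu$, the rows $R_i'^{\,y}(0)$ with $\nu_i\le k$ form a basis of $F_k^\perp$. Taking $R'=R$ gives (4). In general we get $R^y(0)=UR'^{\,y}(0)$, where $U$ is constant and invertible and $U_{ij}=0$ for $\nu_j>\nu_i$. The inverse of $U$ has the same zero pattern. Thus $UR'$ is a model of shape $\nu$ with the same trajectories as $R'$, and it has the form (5). Conversely, every model (5) explains the data. ∎

From now on, $R$ denotes an explaining model of shape $\nu$. We also fix a basis $v_1,\dots,v_p$ of $\mathbb R^p$ such that $\{v_j:\nu_j\ge k\}$ is a basis of $F_{k-1}$ for every $k\ge0$.

### 3.4 Decaying responses assembled from the data

For $k\ge1$, let $\mathcal B_k$ be the space of sequences $b:\mathbb N\to\mathbb R^q$ that tend to zero and whose windows of length $k+1$ all lie in $\mathcal H_k$. Let $\pi_kb$ denote the first $k$ samples of $b$. By definition,
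$$
\mathcal B_{k+1}\subseteq\mathcal B_k,\qquad\pi_k\mathcal B_k=\mathcal V_k .
$$
Let $\mathcal R$ be the ring of real rational functions without poles in $|s|\le1$. For $k\ge0$ define
$$
\mathcal P_k=\{\psi\in\mathcal R^q:\ r\psi\text{ is constant for every }r\in\mathcal N_k\}.
$$

**Lemma 3.**

(a) *For $k\ge1$ and $\psi\in\mathcal R^q$, we have $\psi\in\mathcal P_k$ if and only if the coefficient sequence of $s^{k-1}\psi$ lies in $\mathcal B_k$.*

(b) *$\{\psi(0):\psi\in\mathcal P_k\}=\mathcal I_k$. Consequently $\mathcal I_k$ and $\mathcal W_k$ decrease with $k$.*

(c) *If $\psi\in\mathcal P_k$ and $r\in\mathcal N_{k-1}$, then $r\psi=0$.*

(d) *If $\psi\in\mathcal P_k$, then $\mathcal Z_k\psi=0$ if and only if $\psi(0)\in\mathcal W_k$.*

*Proof.* (a) All windows of $b$ lie in $\mathcal H_k$ exactly when $r(s)\sum_tb(t)s^t$ is a polynomial of degree less than $k$ for every $r\in\mathcal N_k$. For the series $s^{k-1}\psi$, this says that $r\psi$ is constant.

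(b) For $k=0$, use constant $\psi$. For $k\ge1$, part (a) gives the inclusion $\subseteq$. Conversely, let $\omega\in\mathcal I_k$. Take $\Theta,\Lambda$ from Lemma 1(a) for $(H_k^-,H_k^+)$, and solve $H_k^-\Theta a=(0,\dots,0,\omega)$. The vectors $H_k\Theta\Lambda^ta$ are the successive windows of an element of $\mathcal B_k$. By (a),
$$
\psi(s)=[\,0\ \cdots\ 0\ \ I_q\,]\,H_k^-\Theta\,(I-s\Lambda)^{-1}a\tag{6}
$$
lies in $\mathcal P_k$, and $\psi(0)=\omega$. Monotonicity follows from $\mathcal P_{k+1}\subseteq\mathcal P_k$.

(c) By (2), both $r\psi$ and $sr\psi$ are constant. So $r\psi=0$.

(d) For $r\in\mathcal Z_k$ we have $r\psi=r(0)\psi(0)$. Apply (3). ∎

## 4. Proofs of Theorems A and B

Call a $q\times p$ matrix $\Omega=[\omega_1\ \cdots\ \omega_p]$ *adapted* if $\omega_j\in\mathcal W_{\nu_j}$ for every $j$.

**Lemma 4.** *Let $\Psi$ have columns $\psi_j\in\mathcal P_{\nu_j}$, and suppose $\Omega=\Psi(0)$ is adapted. For every $\Delta$ in (5), the function $\det((R+\Delta)\Psi)$ equals the constant $\det(R(0)\Omega)$.*

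*Proof.* By Lemma 3(c), the entry $(R_i+\Delta_i)\psi_j$ vanishes when $\nu_i<\nu_j$. By Lemma 3(d), it equals the constant $R_i(0)\omega_j$ when $\nu_i=\nu_j$. So $(R+\Delta)\Psi$ is block triangular, with diagonal blocks independent of $s$ and $\Delta$. ∎

The next result recovers a controller from closed-loop responses, as in system level synthesis [13].

**Proposition 5 (synthesis).** *Let $\Omega$ be adapted, with $\Omega^y$ and $R(0)\Omega$ invertible. Choose $\psi_j\in\mathcal P_{\nu_j}$ with $\psi_j(0)=\omega_j$, for instance by (6), or constant if $\nu_j=0$. Then a minimal realization of*
$$
u=\Psi^u(\Psi^y)^{-1}y\tag{7}
$$
*stabilizes every explaining plant of order $n_*$. Its feedthrough is $\Omega^u(\Omega^y)^{-1}$.*

*Proof.* Since $\Psi^y(0)$ is invertible, (7) is proper, with the stated feedthrough. Let $S$ be a model of a minimal realization. Then $S\Psi=0$, and $S(s)$ has full row rank for all $s$ by (M3).

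Suppose $\alpha(R+\Delta)(s)+\beta S(s)=0$ for some complex rows $\alpha,\beta$ and some $|s|\le1$. Multiplying by $\Psi(s)$ and using Lemma 4 gives $\alpha=0$. Then $\beta=0$. The claim follows from (M4) and Lemma 2. ∎

For the converse we move along lines of explaining plants, an idea from [1, Lemma 15]. The explaining matrices $(A,B,C,D)$ do not form an affine set, but the models (5) do.

**Proposition 6 (rigidity).** *Let $S$ stabilize $R$. Suppose that for every $\Delta$ in (5), $\det\operatorname{col}(R+\Delta,S)$ has no zero in the real interval $(-1,1)$. Then this determinant does not depend on $\Delta$, so $S$ stabilizes every model (5). Moreover, there is an adapted $\Omega$ with*
$$
R(0)\Omega=I,\qquad\Omega^u=D_c\Omega^y .
$$

*Proof.* Put $W=\operatorname{col}(R,S)$ and $\Phi=W^{-1}\operatorname{col}(I_p,0)$, with columns $\phi_j$. Then $\Phi\in\mathcal R^{q\times p}$, $R\Phi=I$ and $S\Phi=0$. Also
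$$
\det\operatorname{col}(R+\Delta,S)=\det W\cdot\det(I+\Delta\Phi)=\det W\cdot\det((R+\Delta)\Phi).\tag{8}
$$
Take $\Delta=\tau e_jr$ with $r\in\mathcal Z_{\nu_j}$ and $\tau\in\mathbb R$. By hypothesis,
$$
1+\tau\,r(s)\phi_j(s)\ne0\qquad\text{for all }\tau\in\mathbb R,\ s\in(-1,1).
$$
Hence $r\phi_j$ vanishes on $(-1,1)$, and so identically.

Thus $\mathcal Z_{\nu_j}\phi_j=0$. Together with (4) and $R\Phi=I$, this gives $\phi_j\in\mathcal P_{\nu_j}$. By Lemma 3(d), $\Omega=\Phi(0)$ is adapted. Its two properties follow by evaluating $R\Phi=I$ and $S\Phi=0$ at $s=0$. By Lemma 4, the last factor in (8) equals $1$. ∎

**Necessity in Theorems A and B.** If $n>n_*$, take an explaining plant of order $n_*$ and append decoupled unstable states. The result explains the data and cannot be stabilized. So informativity forces $n=n_*$.

A common stabilizer satisfies the hypotheses of Proposition 6. Let $\Omega$ be the resulting matrix. It has rank $p$ and $\Omega^u=D_c\Omega^y$, so $\Omega^y$ is invertible. The $\delta_{k-1}$ columns $\omega_j$ with $\nu_j\ge k$ lie in $\mathcal W_k$. Hence $\dim\mathcal W_k^y\ge\delta_{k-1}$.

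Let $v\in F_{k-1}$ and put $\omega=\Omega R^y(0)v$. Since $R_j^y(0)v=0$ for $\nu_j<k$, we have $\omega\in\mathcal W_k$. The vector $(0,v)-\omega$ is annihilated by $R(0)$, and by $r(0)$ for every $r\in\mathcal Z_k$. By (3) and (4) it lies in $\mathcal T_k$. This proves (P).

If $D_c=0$, then $\Omega^u=0$ and $\Omega^y=R^y(0)^{-1}$. So $(0,v)=\omega\in\mathcal I_k$, which proves (S).

**Sufficiency in Theorem A.** Under (S), the columns $\omega_j=(0,v_j)$ form an adapted matrix with $\Omega^y$ and $R(0)\Omega$ invertible. Proposition 5 gives a strictly proper common stabilizer.

The equivalence of statements 2 and 3 is Lemma 1(b). The assertion about minimal plants follows from Lemma 8 below.

**Sufficiency in Theorem B.** Condition (P) holds trivially for $k=0$. The functions $\det\Omega^y$ and $\det(R(0)\Omega)$ are polynomials on the vector space of adapted matrices. By Proposition 5, it suffices to show that neither vanishes identically.

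We have $\dim\mathcal W_{\nu_j}^y\ge\delta_{\nu_j-1}\ge p-j+1$. So we can choose $\omega_p,\omega_{p-1},\dots,\omega_1$ successively with independent $y$-parts. Thus the first polynomial is nonzero.

For the second, use (P) to choose $\omega_j\in\mathcal W_{\nu_j}$ with $\omega_j-(0,v_j)\in\mathcal T_{\nu_j}$. By (3), $R_i(0)\omega_j=R_i^y(0)v_j$ when $\nu_i\le\nu_j$, and this is zero when $\nu_i<\nu_j$. Comparing block triangular matrices gives
$$
\det(R(0)\Omega)=\det\big(R^y(0)[v_1\ \cdots\ v_p]\big)\ne0 .\qquad∎
$$

### The state-feedback theorem as a special case

**Corollary 7.** *For input–state data $(U_-,X_-,X_+)$, a common stabilizing dynamic state feedback exists if and only if $X_+X_-^\dagger$ is Schur for some right inverse $X_-^\dagger$ of $X_-$. In that case the static gain $U_-X_-^\dagger$ is a common stabilizer.*

*Proof.* Put $y=x$, and give the last sample of each record an arbitrary input. Add the one-sample records $(0,e_i)$ for $i\le n$, and the two-sample records $(0,0),(e_j,0)$ for $j\le m$. For plants of order $n$, these force $C$ to be invertible and $D=0$. Up to similarity, the explaining plants are therefore $(A,B,I,0)$ with $X_+=AX_-+BU_-$.

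Now $F_0=\mathbb R^n$, $\mathcal H_1=\{(U_-g,X_-g,a,X_+g):g,a\text{ arbitrary}\}$ and $\mathcal T_1=\mathbb R^m\times0$. So $n_*=n$, $\ell_*=1$ and $\mathcal W_1=\mathcal V_1$. Condition (P) says $\mathcal V_1^y=\mathbb R^n$.

By Lemma 1(a), $\mathcal V_1^y=\mathcal V(X_-,X_+)$, and this space is $\mathbb R^n$ exactly when the stated right inverse exists. Finally, $A+BU_-X_-^\dagger=X_+X_-^\dagger$. ∎

## 5. Proof of Theorem C

For state data, prior knowledge of controllability does not relax informativity [9]. The following lemma is the input–output counterpart.

**Lemma 8.** *Suppose a controllable explaining model of shape $\mu$ exists, and one strictly proper controller stabilizes all such models. Then $\mu=\nu$, and this controller stabilizes all explaining plants of order $n_*$.*

*Proof.* The explaining models of shape $\mu$ form an open subset of the vector space $\prod_i\mathcal N_{\mu_i}$. By (M1), the uncontrollable ones lie in a proper algebraic subset, so the controllable ones are dense. The loop is always well posed because $D_c=0$. By continuity, all closed loops have spectral radius at most $1$. Equivalently, the determinants in (M4) have no zeros in $|s|<1$.

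Suppose $\mu_j>\nu_j$ for some $j$. Multiply the $j$th row of $R$ by $1-2s$. By (2), the result is an explaining model of shape $\mu$. Its closed-loop determinant vanishes at $s=1/2$, a contradiction.

So $\mu=\nu$. We may now choose $R$ controllable and apply Proposition 6. ∎

Call a shape $\mu\ge\nu$ *admissible* if $\mu_p\le L$ and $|\mu|\le N$. Up to similarity, the explaining plants in $\mathcal M(L,N)$ are the controllable explaining models of admissible shape.

If the data are informative, apply Lemma 8 to the shape of the true plant. It shows that the true plant has shape $\nu$ and, by the necessity proof in Section 4, that (S) holds.

If $n_*=\min\{N,pL\}$, then $\nu$ is the only admissible shape, so (S) is also sufficient. This proves the first case.

Now assume $n_*<\min\{N,pL\}$, and let $i,k$ be as in the theorem. Note that $k>\nu_i$. Put
$$
\mathcal L_k=\operatorname{span}\{s^aR_j:\ a\ge0,\ a+\nu_j\le k\}\subseteq\mathcal N_k .
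$$
These generators are independent, so $\dim\mathcal L_k=\sum_{a=0}^k(p-\delta_a)$. Since $\dim\mathcal N_k=(k+1)q-\operatorname{rank}H_k$, condition (R) is equivalent to $\mathcal N_k=\mathcal L_k$.

**Sufficiency of (S) and (R).** Let $R'$ be a controllable explaining model of admissible shape $\mu$. Put $h=\#\{j:\nu_j\le k\}$. If $k=L$, then $h=p$. If $k<L$, then $h=i$ and $\mu_i\le\nu_i+N-n_*=k$. In both cases,
$$
\mu_j\le k\quad(j\le h),\qquad\mu_j=\nu_j\quad(j>h).
$$
Since $\mathcal N_k=\mathcal L_k$, the first $h$ rows of $R'$ equal $U(s)\operatorname{col}(R_1,\dots,R_h)$ for a square polynomial matrix $U$. The matrix $U(0)$ is invertible because $R'^{\,y}(0)$ is.

Replacing these rows by $R_1,\dots,R_h$ gives a model of shape $\nu$ with the same transfer matrix as $R'$. Since $R'$ is minimal, $|\mu|\le n_*$, and so $\mu=\nu$. Thus every explaining plant in $\mathcal M(L,N)$ has order $n_*$, and Theorem A provides a common stabilizer.

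**Necessity of (R).** Suppose the data are informative. Take $R$ to be a model of the true plant, so that $R$ is controllable. Assume there is $r\in\mathcal N_k\setminus\mathcal L_k$, and put $\tilde r(z)=z^kr(1/z)$.

By (M3) and the Smith form, there is a unimodular $V(z)$ with $\tilde RV=[\,I_p\ \ 0\,]$. Write $\tilde rV=[\,a\ \ b\,]$.

If $b=0$, then $\tilde r=\sum_ja_j\tilde R_j$. The leading row coefficient matrix of $\tilde R$ is $R(0)$, which has full row rank. Hence $\deg a_j+\nu_j\le k$ for all $j$, and $r\in\mathcal L_k$. This is excluded, so $b\ne0$.

Choose a real monic polynomial $f$ of degree $k-\nu_i$ that is nonzero at the finitely many zeros of $b$. Replace $R_i$ by
$$
s^{k-\nu_i}f(1/s)\,R_i+\varepsilon r\ \in\ \mathcal N_k .
$$
For small $\varepsilon\ne0$ this gives an explaining model. Its shape is $\nu$ with $\nu_i$ replaced by $k$, which is admissible.

In the variable $z$, the new row is $f\tilde R_i+\varepsilon\tilde r$. After multiplying by $V$ and eliminating with the other rows, its remaining entries are $f+\varepsilon a_i$ and $\varepsilon b$. For small $\varepsilon\ne0$ these have no common zero. By (M3) the new model is controllable. This contradicts Lemma 8, and so (R) holds.

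**The last assertion.** If $L>\ell_*$ and $N>n_*$, we are in the second case with $i=p$ and $k>\ell_*$. Suppose the data are informative. Then (R) holds, and the sufficiency argument applies with $h=p$. It shows that all explaining plants in $\mathcal M(L,N)$ have the transfer matrix of $R$, so they are similar. Conversely, an identified minimal plant is stabilized by an observer-based controller. ∎

## 6. Proof of Theorem D

### 6.1 Lower bound

Consider an informative record of length $T$. By Theorem A and Lemma 2, we have $n=n_*$ and $\ell=\ell_*$, and (S) holds. In particular $\mathcal V_k\ne0$ for $1\le k\le\ell$, so $T>\ell$. Let $\sigma$ be the shift, $(\sigma b)(t)=b(t+1)$.

**Step 1: nested spaces of responses.** We construct finite-dimensional $\sigma$-invariant spaces
$$
0=\mathcal C_{\ell+1}\subseteq\mathcal C_\ell\subseteq\dots\subseteq\mathcal C_1
$$
such that, for $1\le k\le\ell$, we have $\mathcal C_k\subseteq\mathcal B_k$, $\pi_k\mathcal C_k=\mathcal V_k$, and
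$$
\dim\mathcal C_k-\dim\mathcal C_{k+1}=\dim\pi_{k+1}\mathcal C_k-\dim\pi_{k+1}\mathcal C_{k+1}.\tag{9}
$$

Suppose $\mathcal C_{k+1}$ is given. Let $Q:\mathcal V_k\to\mathcal V_k/\pi_k\mathcal C_{k+1}$ be the quotient map, and let $d$ be the dimension of the quotient. On the finite-dimensional space $\pi_{k+1}\mathcal B_k$, define
$$
X(\pi_{k+1}b)=Q\pi_kb,\qquad Y(\pi_{k+1}b)=Q\pi_k\sigma b .
$$
The sequences $g_t=\pi_{k+1}\sigma^tb$ show that $\mathcal V(X,Y)$ is the whole quotient.

By Lemma 1(a), there are a Schur matrix $\Lambda$ and $q\times d$ matrix sequences $\beta$ and $\eta$, with columns in $\mathcal B_k$ and $\mathcal C_{k+1}$ respectively, such that $Q\pi_k\beta$ is a basis of the quotient and
$$
\beta(t+1)=\beta(t)\Lambda+\eta(t)\qquad(0\le t<k).
$$
Let $\beta'$ solve this recursion for all $t\ge0$, with $\beta'(0)=\beta(0)$. Then $\beta'(t)\to0$ and $\pi_{k+1}\beta'=\pi_{k+1}\beta$.

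Let $\mathcal C_k$ be the span of $\mathcal C_{k+1}$ and the columns of $\beta'$. It is $\sigma$-invariant and $\pi_{k+1}\mathcal C_k\subseteq\mathcal H_k$, so $\mathcal C_k\subseteq\mathcal B_k$. Also $\pi_k\mathcal C_k=\mathcal V_k$, and both sides of (9) equal $d$.

**Step 2: counting dimensions.** Put
$$
c_k=\dim(\mathcal H_k/\pi_{k+1}\mathcal C_k)\quad(1\le k\le\ell),\qquad
c_k'=\dim(\mathcal H_k/\pi_{k+1}\mathcal C_{k+1})\quad(0\le k\le\ell).
$$
Equation (9) says $\dim\mathcal C_k+c_k=\dim\mathcal C_{k+1}+c_k'$. We claim that $c_{k-1}'\le c_k$.

The space $G=\{g\in\mathbb R^{T-k}:H_kg\in\pi_{k+1}\mathcal C_k\}$ is nonzero and has codimension $c_k$. Because there is a single record,
$$
H_{k-1}\operatorname{col}(g,0)=H_k^-g,\qquad H_{k-1}\operatorname{col}(0,g)=H_k^+g .
$$
For $g\in G$, both vectors lie in $\pi_k\mathcal C_k$.

The space $(G\times0)+(0\times G)$ has dimension at least $\dim G+1$. To see this, take $g\in G$ whose last nonzero entry occurs as late as possible. Then $(0,g)\notin G\times0$.

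So the preimage of $\pi_k\mathcal C_k$ under $H_{k-1}$ has codimension at most $c_k$ in $\mathbb R^{T-k+1}$. This proves the claim. With $\rho=\dim\mathcal C_1$, chaining these relations gives
$$
\rho+c_0'\le c_\ell'=\operatorname{rank}H_\ell\le T-\ell.\tag{10}
$$

**Step 3: a controller of order at most $T-\ell-n$.** For $\nu_j\ge1$, use (S) to choose $b_j\in\mathcal C_{\nu_j}$ with $\pi_{\nu_j}b_j=(0,\dots,0,(0,v_j))$. Define $\psi_j$ by
$$
\sum_tb_j(t)s^t=s^{\nu_j-1}\psi_j(s).
$$
For $\nu_j=0$ put $\psi_j=(0,v_j)$. The restriction of $\sigma$ to $\mathcal C_1$ is Schur, so $\psi_j\in\mathcal R^q$. By Lemma 3(a), $\psi_j\in\mathcal P_{\nu_j}$. By Proposition 5, a minimal realization of $K=\Psi^u(\Psi^y)^{-1}$ is a strictly proper common stabilizer.

We use a standard fact [12]. The McMillan degree of a proper rational matrix is the degree of the least common denominator of all its minors, and this denominator divides the characteristic polynomial of every realization.

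The matrix $\hat\Psi=\Psi\operatorname{diag}(s^{\nu_j})$ has a realization on $\mathcal C_1$, since each column is constant or equals $s\,\pi_1(I-s\sigma)^{-1}b_j$. Hence its $p\times p$ minors have the form $f(z)/\chi(z)$, for one polynomial $\chi$ of degree $\rho$. Each of them is $z^{-n}$ times a proper function, so $\deg f\le\rho-n$.

Every minor of $K$ is, up to sign, a $p\times p$ minor of $\operatorname{col}(K,I)=\hat\Psi(\hat\Psi^y)^{-1}$. So all minors of $K$ have the common denominator $\chi\det\hat\Psi^y$, a polynomial of degree at most $\rho-n$. By (10), the controller has order at most $T-\ell-n$. In particular,
$$
\kappa\le T-\ell-n .
$$

**Step 4: the multiplicity bound.** Let $U=[u(0)\ \cdots\ u(T-1)]$. Consider the $n$ sequences $\sigma^tb_j$ with $0\le t<\nu_j$. Their generating functions $s^{\nu_j-1-t}\psi_j$ are linearly independent, because $\Psi$ has full column rank. Each has zero input at time $0$.

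So the map $b\mapsto b^u(0)$ has rank at most $\rho-n$ on $\mathcal C_1$. Since $\operatorname{im}U=\mathcal H_0^u$, inequality (10) gives
$$
\operatorname{rank}U\le\rho-n+c_0'\le T-\ell-n .
$$

The pair $(A,[\,x(0)\ \ BU\,])$ is controllable. Otherwise, let $\Pi$ be a projection onto $\operatorname{im}U$, and restrict $(A,B\Pi,C,D)$ to the reachable space of that pair. This would give an explaining plant of order less than $n_*$.

The Hautus test now gives $\gamma\le1+\operatorname{rank}U$. Hence $\gamma-1\le T-\ell-n$, which completes the lower bound.

### 6.2 Attaining the bound

Put $k=\max\{\kappa,\gamma-1\}$. We first find a stabilizing controller of order $k$ whose closed-loop matrix is cyclic, meaning that all its geometric multiplicities equal one. Making a matrix cyclic by output feedback is a classical device [14]. Here we need a strictly proper version with a count of the states.

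By the Hautus tests, there are a real column $b\in\operatorname{im}B$ and a real row $c\in\operatorname{rowsp}C$ such that, for every eigenvalue $\lambda$ of $A$,
$$
b\notin\operatorname{im}(A-\lambda I),\qquad c\notin\operatorname{rowsp}(A-\lambda I).
$$
Put $A'=\begin{bmatrix}A&b\\c&0\end{bmatrix}$. For each such $\lambda$ we have $\operatorname{rank}(A'-\lambda I)=\operatorname{rank}(A-\lambda I)+2$, so the geometric multiplicity drops by one. Every other eigenvalue of $A'$ has geometric multiplicity one.

The triple $(A',\operatorname{diag}(B,1),\operatorname{diag}(C,1))$ is again minimal, since it arises from a minimal triple by static output feedback. So the construction can be repeated. After $k\ge\gamma-1$ steps we obtain a cyclic matrix
$$
\begin{bmatrix}A&BC_c\\B_cC&A_c'\end{bmatrix}.
$$
It is the closed-loop matrix of the strictly proper controller with $A_c=A_c'-B_cDC_c$.

Failure of cyclicity is an algebraic condition, so the controllers of order $k$ with cyclic closed loop are dense. The stabilizing controllers of order $k$ form an open set, which is nonempty because $k\ge\kappa$. Choose a controller with both properties.

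Start the closed loop at a cyclic vector, and record $T=\ell+n+k$ samples. The first $n+k$ states span the closed-loop state space. Hence, for $j\le\ell$, the space $\mathcal H_j$ consists of all closed-loop windows of length $j+1$.

Every element of $\mathcal H_j$ is a trajectory of the plant, so $F_j\subseteq CA^j\ker O_j$ for all $j$. In particular $F_j=0$ for $j\ge\ell$.

Conversely, let $j<\ell$ and $x\in\ker O_j$. Since $D_c=0$, the closed-loop trajectory from the state $(x,0)$ begins with $j$ zero samples, followed by $(0,CA^jx)$. It belongs to $\mathcal B_{j+1}$. Therefore
$$
F_j=CA^j\ker O_j,\qquad0\times F_j\subseteq\mathcal I_{j+1}.
$$
The first identity gives $\delta_j=\dim\ker O_j-\dim\ker O_{j+1}$, so $n_*=n$. The inclusion is (S). By Theorem A the record is informative.

### 6.3 The upper estimate

An observer-based controller shows that $\kappa\le n$. Controllability gives $\gamma\le\min\{n,m\}$.

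For $t\ge\ell$, the state $x(t)$ is a fixed linear function of $w(t-\ell),\dots,w(t-1)$. So a stabilizing state feedback can be written as a strictly proper controller model with $m$ rows and shape $(\ell,\dots,\ell)$. By (M1) it has an observable realization of order $m\ell$. All closed-loop signals $w$ tend to zero, and the closed-loop state is observable from $w$, so this controller is stabilizing. Thus $\kappa\le m\ell$.

Together these bounds give $\max\{\kappa,\gamma-1\}\le\min\{n,m\ell\}$. ∎

## References

1. H. J. van Waarde, J. Eising, H. L. Trentelman, M. K. Camlibel. Data informativity: a new perspective on data-driven analysis and control. *IEEE Trans. Automat. Control* 65 (2020), 4753–4768. arXiv:1908.00468.
2. M. K. Camlibel, P. Rapisarda. Beyond the fundamental lemma: from finite time series to linear system. arXiv:2405.18962.
3. M. K. Camlibel, H. J. van Waarde, P. Rapisarda. The shortest experiment for linear system identification. arXiv:2407.12509.
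4. H. J. van Waarde, J. Eising, M. K. Camlibel, H. L. Trentelman. A behavioral approach to data-driven control with noisy input-output data. arXiv:2206.08408.
5. C. De Persis, P. Tesi. Formulas for data-driven control: stabilization, optimality, and robustness. *IEEE Trans. Automat. Control* 65 (2020), 909–924.
6. M. Alsalti, V. G. Lopez, M. A. Müller. Notes on data-driven output-feedback control of linear MIMO systems. arXiv:2311.17484.
7. L. Li, A. Bisoffi, C. De Persis, N. Monshizadeh. Controller synthesis from noisy-input noisy-output data. *Automatica* 183 (2026), 112545.
8. H. Lin, J. Huang. Data-driven output feedback based analysis and control for unknown discrete-time linear system. arXiv:2608.18452.
9. A. Shakouri, H. J. van Waarde, T. M. J. T. Baltussen, W. P. M. H. Heemels. Data-driven stabilization using prior knowledge on stabilizability and controllability. arXiv:2510.25452.
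10. A. Shakouri, H. J. van Waarde, M. K. Camlibel. Experiment design using prior knowledge on controllability and stabilizability. arXiv:2512.01876.
11. A. Peregudin, N. T. Dinh. Minimal experiments for robust stabilization: information, spectral geometry, and duration. arXiv:2610.02187.
12. T. Kailath. *Linear Systems*. Prentice-Hall, 1980, Chapter 6.
13. Y.-S. Wang, N. Matni, J. C. Doyle. A system-level approach to controller synthesis. *IEEE Trans. Automat. Control* 64 (2019), 4079–4093.
14. F. M. Brasch, J. B. Pearson. Pole placement using dynamic compensators. *IEEE Trans. Automat. Control* 15 (1970), 34–43.
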